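\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\bD}{\beta_{\Delta^n}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}
\title[Ground states beyond mild repulsion]{Ground states beyond mild repulsion: regular simplices and spheres of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the pair potential $|x|^\al/\al-|x|^\bt/\bt$ on $\R^n$, the vertices of a regular simplex are known to carry the ground state when $\al>4$ and $\al>\bt\ge2$. Once $\bt<2$, atoms are forbidden, and little is known about ground states which fail to be radial. We show that the simplex continues to govern them. First, in every dimension and for every $\bt\ge3/2$, it uniquely maximizes the mean of $|x-y|^\bt$ among probability measures of unit diameter. Its exact range of optimality begins at a threshold $\bD\in(1,3/2]$. Second, for $\bD<\bt<2$ and $\al$ above a bound which tends to $4$ as $\bt\nearrow2$, the ground state is unique up to rigid motions, has the symmetry group of the simplex, and splits into $n+1$ clusters. Third, for $n\ge4$ each cluster lies on a nearly round sphere of dimension $n-2$, whose asymptotic radius we compute. The supports of these ground states therefore have Hausdorff dimension strictly between $0$ and $n-1$.
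\end{abstract}
\maketitle

\section{Introduction}

Competition between short-range repulsion and long-range attraction organizes many systems of particles, from molecular clusters to animal swarms. Differences of power laws are a standard model for it, and the patterns they produce in simulations are often far from radial \cite{BCLR,BKSUB}. The ground states identified rigorously are of two kinds. Radial ones have been found by convexity \cite{Lopes,DLM1,CS,FM}. Atomic ones occur under mild repulsion \cite{CFP}, and Davies, Lim and McCann \cite{DLM2}, building on \cite{LM}, showed them to be regular simplices for a quadrant of exponents. Below that quadrant, ground states have no atoms \cite{BCLR}. Radial symmetry is known to fail for certain strongly repulsive potentials \cite{BCH,Shu}, but we know of no power law for which the resulting ground state has been determined. Here we determine it throughout an unbounded region of exponents adjoining the quadrant.

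Let $n\ge2$, and let $\cP(\R^n)$ denote the Borel probability measures on $\R^n$. For $\al>\bt>0$ we minimize
\[
\cE_{\al,\bt}(\mu)=\frac12\iint W_{\al,\bt}(x-y)\,d\mu(x)d\mu(y),\qquad
W_{\al,\bt}(x)=\frac{|x|^\al}{\al}-\frac{|x|^\bt}{\bt},
\]
over $\cP(\R^n)$. Write $\cP_{\Delta^n}$ for the set of uniform measures on $n+1$ points at mutual distance one. We fix one such set of points $v_0,\dots,v_n$, with $\sum v_i=0$.

As $\al\to\infty$ the attraction becomes a constraint on the diameter, and the problem is to maximize
\[
M_\bt(\mu)=\iint|x-y|^\bt d\mu(x)d\mu(y)\quad\text{over}\quad
\cP_1=\{\mu\in\cP(\R^n)\mid\diam\spt\mu\le1\}.
\]
For $\bt=2$, and hence for $\bt\ge2$, the simplex is optimal by results of Witsenhausen \cite{Wit} and Lim and McCann \cite{LM2}; see also \cite{BM}. For $\bt<2$ the kernel rewards the spreading of an atom. In the plane, Pillichshammer \cite{Pil} nevertheless showed that the triangle stays optimal down to exponents slightly larger than one. We know of no such result for $n\ge3$. Our first theorem gives one which is independent of the dimension.

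\begin{theorem}[Simplices maximize subquadratic moments]\label{T:iso}
If $\bt\ge3/2$ and $\mu\in\cP_1$, then $M_\bt(\mu)\le\frac n{n+1}$. Equality holds if and only if $\mu\in\cP_{\Delta^n}$.
\end{theorem}

Equivalently, for $q\le-3/2$ the vertex set of a regular simplex maximizes the Riesz $q$-capacity among compact sets of given diameter. For $-2<q\le-3/2$ this identifies a maximizer inside the symmetry breaking range studied in \cite{CL,Fan}.

\begin{corollary}[Isodiametric threshold]\label{C:thr}
There is a number $\bD$ such that the maximizers of $M_\bt$ on $\cP_1$ are exactly $\cP_{\Delta^n}$ if $\bt>\bD$, while no element of $\cP_{\Delta^n}$ is a maximizer if $0<\bt<\bD$. It satisfies
\[
1<\frac{\log2}{\log(1/\ell_n)}\le\bD\le\frac32,\qquad\text{where}\quad
\ell_n^2=\frac{n-\sqrt{n(n+1)/2}}{n-1}.
\]
\end{corollary}

The lower bound is about $1.053$ for $n=2$, and tends to about $1.129$ as $n\to\infty$. The same threshold decides the fate of the ground states for finite $\al$.

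\begin{theorem}[Unique ground states with simplex symmetry]\label{T:unique}
There is a function $\al_n:(\bD,2)\to[4,\infty)$, with $\al_n(\bt)\to4$ as $\bt\nearrow2$, such that the following holds for $\al>\al_n(\bt)$. The minimizer $\mu$ of $\cE_{\al,\bt}$ is unique up to rigid motions. Suitably placed, it is invariant under every isometry of $\{v_0,\dots,v_n\}$. It consists of $n+1$ congruent clusters of mass $\frac1{n+1}$, each of diameter at most $3\rho$, where
\[
\rho=\Big(\frac2{\al-\bt}\Big)^{1/(2-\bt)} .
\]
Their barycenters are $p_i=\ell v_i$, for some $\ell$ with $|\ell-1|\le6\rho$.

If instead $0<\bt<\bD$, then no sequence of minimizers with $\al\to\infty$ converges weakly to an element of $\cP_{\Delta^n}$.
\end{theorem}

The theorem covers the exponents with $\bt<2$ in a neighbourhood of
\[
\Gamma=\big((4,\infty]\times\{2\}\big)\cup\big(\{\infty\}\times(\bD,2]\big).
\]
Near $\Gamma$ we can also resolve the clusters. Let $I_\bt$ be the mean of $|\omega-\omega'|^\bt$ for independent uniform points of the unit sphere of $\R^{n-1}$.

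\begin{theorem}[Vertices open into spheres of codimension two]\label{T:shape}
Let $n\ge4$, and let $(\al,\bt)$ tend to a point of $\Gamma$ with $\al<\infty$ and $\bt<2$. Translate the $i$-th cluster by $-p_i$, divide lengths by $(I_\bt/(\al-\bt))^{1/(2-\bt)}$, and normalize its mass. The resulting measure converges weakly to the uniform measure on the unit sphere of the hyperplane $v_i^\perp$. Its support converges to that sphere in Hausdorff distance, and lies in a normal graph over it whose Lipschitz constant tends to zero. In particular, after increasing $\al_n$ without changing its limit,
\[
2-\bt\le\dim_H\spt\mu\le n-2\qquad\text{whenever }\al>\al_n(\bt).
\]
\end{theorem}

The lower bound on the dimension is the general one of Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR}, who observed supports of intermediate dimension numerically. To our knowledge, Theorem \ref{T:shape} gives the first power-law ground states for which $0<\dim_H\spt\mu<n-1$ is proved. For equilibrium measures on a prescribed set, see \cite{KM}.

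\begin{remark}[Origin of the methods]
Solving the problem at $\al=\infty$ first is the strategy of \cite{LM}. Comparison with a quartic kernel underlies \cite{DLM2}, and was used in a related problem in \cite{BiM}. For $\bt<2$ that comparison fails on pairs of nearby points. The new step in Theorem \ref{T:iso} is to charge this failure to triples and quadruples of points. Lim and Seo \cite{LS} recently proved uniqueness when $\bt\ge2$ and the atoms are smoothed by weak diffusion. Like them, we align two minimizers, compare them, and deduce symmetry from uniqueness. In our setting the convexity has to come from the repulsion itself. The sphere in Theorem \ref{T:shape} is the ground state for quadratic attraction in $\R^{n-1}$, known from \cite{FM}.
\end{remark}

\begin{remark}[Open problems]
We do not know whether $\bD$ equals the lower bound in Corollary \ref{C:thr}, and our function $\al_n$ is not explicit. We do not prove that each cluster fills the graph containing it, nor do we describe the shape of the clusters when $n=2,3$.
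\end{remark}

\section{Maximizing distance moments at fixed diameter}

Throughout the paper $N=n+1$. For $r\in[0,1]$ define
\[
h=1-r^{3/2},\qquad t=1-r^2,\qquad\psi=r^3(1-r^2),\qquad k=\tfrac14r(1-r)^3h(r).
\]

\begin{lemma}[Two elementary inequalities]\label{L:elem}
On $[0,1]$ we have $t^2-h+\frac34\psi\le k$. Moreover, if $a,b,r\in[0,1]$ and $|a-b|\le r$, then
\begin{equation}\label{three}
(1-r)^3(b^2-a^2)^2\le2r\,(\psi(a)+\psi(b)).
\end{equation}
\end{lemma}

\begin{proof}
With $s=\sqrt r$, expansion gives
\[
k-t^2+h-\tfrac34\psi=\tfrac14s^2(1-s)^2\big(1-2s+2s^4+s^3+6s^5+5s^6+s^7\big).
\]
This is nonnegative, since $1-2s+2s^4=2(s^2-\frac12)^2+2(s-\frac12)^2$.

For \eqref{three}, assume $a\le b$ and set $d=b-a$, $c=a+b\le2$. The left side is at most $r(1-d)^3dc^2$. Since $1-d=a+(1-b)$ and $1-b\le1-a$,
\[
(1-d)^3\le a^3+(1-b)(1+a+a^2)\le a^3+\tfrac32(1-b^2).
\]
Also $a^3+b^3=\frac14c(c^2+3d^2)\ge\frac34dc^2$. Therefore
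\[
(1-d)^3dc^2\le2a^3dc+2(1-b^2)(a^3+b^3)=2(\psi(a)+\psi(b)).\qedhere
\]
\end{proof}

For $\mu\in\cP_1$ write $\langle f\rangle=\iint f(|x-y|)\,d\mu d\mu$. We use the Frobenius norm for matrices.

\begin{lemma}[Quartic comparison with remainder]\label{L:quartic}
If $\mu\in\cP_1$ has covariance matrix $\Sigma$, then $\langle t^2\rangle\ge\frac1N+D$, where $D=\|2\Sigma-\frac1N\Id\|^2$.
\end{lemma}

\begin{proof}
Center $\mu$ and put $m=\Tr\Sigma$. Then $\langle r^2\rangle=2m$ and
\[
\langle r^4\rangle=2\int|x|^4d\mu+2m^2+4\|\Sigma\|^2\ge4m^2+4\|\Sigma\|^2 .
\]
So $\langle t^2\rangle\ge\|A\|^2$, where $A=\operatorname{diag}(2\Sigma,1-2m)$ is an $N\times N$ matrix of trace one. Finally $\|A\|^2=\frac1N+\|A-\frac1N\Id\|^2\ge\frac1N+D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:iso}]
Since $r^\bt\le r^{3/2}$ on $[0,1]$, it suffices to treat $\bt=3/2$. By compactness, some $\mu\in\cP_1$ minimizes $\langle h\rangle=1-M_{3/2}$. We must show $\mu\in\cP_{\Delta^n}$. Comparison with a simplex gives $\langle h\rangle\le1/N$. Reweighting $\mu$ on its support preserves $\cP_1$, so the first variation yields
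\begin{equation}\label{ELh}
\int h(|x-y|)\,d\mu(y)=\langle h\rangle\le\frac1N\qquad\text{for all }x\in\spt\mu .
\end{equation}
Set $\kappa=\langle k\rangle$. Lemmas \ref{L:elem} and \ref{L:quartic} give
\begin{equation}\label{one}
D+\tfrac34\langle\psi\rangle\le\kappa .
\end{equation}
For $x\neq y$ write $r=|x-y|$ and $v=(x-y)/r$. We shall bound $\kappa$ from above as the trace of
\[
Q=\iint k(r)\,v\otimes v\,d\mu(x)d\mu(y).
\]

\emph{Triples.} Since $|y-z|^2-|x-z|^2=2r\,v\cdot(z-\frac{x+y}2)$, we have
\[
4r^2\,v\cdot\Sigma v\le\int\big(|y-z|^2-|x-z|^2\big)^2d\mu(z).
\]
Put $\Psi(x)=\int\psi(|x-z|)\,d\mu(z)$. For $x,y\in\spt\mu$, inequality \eqref{three} gives
\[
2k(r)\,v\cdot\Sigma v\le\tfrac14h(r)\big(\Psi(x)+\Psi(y)\big).
\]
Integrating and using \eqref{ELh}, we get $N\Tr(2\Sigma Q)\le\frac12\langle\psi\rangle$. Hence
\begin{equation}\label{two}
\kappa=N\Tr(2\Sigma Q)+N\Tr\big((\tfrac1N\Id-2\Sigma)Q\big)\le\tfrac12\langle\psi\rangle+N\|Q\|\sqrt D .
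\end{equation}

\emph{Quadruples.} Take a second pair $x',y'\in\spt\mu$, with corresponding $r',v'$. Then
\[
2rr'\,v\cdot v'=t(|x-x'|)+t(|y-y'|)-t(|x-y'|)-t(|y-x'|).
\]
Let $a$ run over these four distances. If $a^3\le\frac14$ then $2h(a)\ge1$, and otherwise $t(a)\le4\psi(a)$. Thus
\[
(v\cdot v')^2\le\sum_a\min\Big\{1,\frac{t(a)}{2rr'}\Big\}\le\sum_a\Big(2h(a)+\frac{2\psi(a)}{rr'}\Big).
\]
Multiply by $k(r)k(r')$ and integrate in all four points. The four choices of $a$ contribute equally. Using \eqref{ELh} with $k\le h/32$ for the first term, and with $k/r\le h/4$ for the second, we obtain
\begin{equation}\label{four}
\|Q\|^2\le8\kappa\cdot\frac1N\cdot\frac1{32N}+\frac{8\langle\psi\rangle}{(4N)^2}=\frac1{N^2}\Big(\frac\kappa4+\frac{\langle\psi\rangle}2\Big).
\end{equation}

\emph{Conclusion.} Suppose $\kappa>0$ and put $s=D/\kappa$. By \eqref{one}, $\langle\psi\rangle\le\frac43(1-s)\kappa$. Then \eqref{two} and \eqref{four} give
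\[
\frac{1+2s}3\le\sqrt{\frac{s(11-8s)}{12}},\qquad\text{that is,}\qquad40s^2-17s+4\le0 .
\]
This quadratic has no real root. So $\kappa=0$, and all distances in $\spt\mu$ are $0$ or $1$. The support therefore has at most $N$ points, and their masses satisfy $\sum m_i^2=\langle h\rangle\le1/N$. This forces $\mu\in\cP_{\Delta^n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:thr}]
Suppose simplices maximize $M_{\bt'}$, and let $\bt>\bt'$. Since $r^\bt<r^{\bt'}$ on $(0,1)$, they are the only maximizers of $M_\bt$. So we may take for $\bD$ the infimum of such $\bt'$, and $\bD\le3/2$ by Theorem \ref{T:iso}. For any such $\bt'$, moving a small mass to a point $x$ shows that
\begin{equation}\label{ELinf}
\sum_i|x-v_i|^{\bt'}\le n\qquad\text{whenever }\max_i|x-v_i|\le1 .
\end{equation}
The points at distance one from $v_2,\dots,v_n$ form a circle of squared radius $\frac n{2(n-1)}$ through $v_0$ and $v_1$. The midpoint of the shorter arc between these vertices is at distance $\ell_n\in(\frac12,1)$ from both. There \eqref{ELinf} reads $2\ell_n^{\bt'}\le1$.
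\end{proof}

\section{Localizing minimizers near a simplex}

From now on $(\al,\bt)$ runs along a sequence tending to a point $(\al_\infty,\bt_\infty)\in\Gamma$, with $4<\al<\infty$ and $1<\bt<2$. Write $W=W_{\al,\bt}$ and $\ep=2-\bt$. Constants depend only on $n$ and the limit point. The minimizers are chosen arbitrarily along the sequence, so all $o(1)$ terms are uniform in that choice. Let $\nu$ be the uniform measure on $\{v_i\}$, and put $e_{ij}=v_i-v_j$. Then
\begin{equation}\label{frame}
\sum_{j\ne i}e_{ij}\otimes e_{ij}=\frac12\Big(\Id+n\frac{v_i\otimes v_i}{|v_i|^2}\Big).
\end{equation}

Minimizers $\mu$ exist, have compact support, and satisfy the Euler--Lagrange condition \cite{BCLR,CCP}
\begin{equation}\label{EL}
W*\mu\ge2\cE_{\al,\bt}(\mu)\ \text{ on }\R^n,\quad\text{with equality on }\spt\mu .
\end{equation}
Exchanging mass between two points $x,y$ of the support gives $W(x-y)\le0$, as in \cite{CFP}. Hence
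\begin{equation}\label{diam}
\diam\spt\mu\le(\al/\bt)^{1/(\al-\bt)} .
\end{equation}
We also use the following case of \cite[Theorems 1.1 and 1.2]{DLM2}: for $a>4$, the minimizers of $\cE_{a,2}$ are exactly $\cP_{\Delta^n}$, and $W_{a,2}*\nu$ attains its minimum only on $\spt\nu$.

\begin{lemma}[Convergence of supports]\label{L:conv}
After rigid motions, $\mu\to\nu$ weakly and $\spt\mu\to\spt\nu$ in Hausdorff distance.
\end{lemma}

\begin{proof}
It suffices to argue along subsequences. By \eqref{diam} we may assume that the supports are uniformly bounded and that $\mu\to\mu_\infty$. We show that $\mu_\infty\in\cP_{\Delta^n}$, and that any limit $x$ of support points lies in $\spt\mu_\infty$.

If $\al_\infty<\infty$, then $W\to W_{\al_\infty,2}$ locally uniformly. So $\mu_\infty$ minimizes $\cE_{\al_\infty,2}$, and by \eqref{EL} the point $x$ minimizes its potential. The result just quoted applies.

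If $\al_\infty=\infty$, then $\spt\mu_\infty\cup\{x\}$ has diameter at most one, by \eqref{diam}. Dropping the attractive term in \eqref{EL} gives, for $y\in\spt\mu$,
\[
\int|y-z|^\bt d\mu(z)\ge-2\bt\,\cE_{\al,\bt}(\nu)=\frac nN\Big(1-\frac\bt\al\Big).
\]
Thus $M_{\bt_\infty}(\mu_\infty)\ge n/N$, and we may take $\mu_\infty=\nu$ by Corollary \ref{C:thr}. Likewise $\sum_i|x-v_i|^{\bt_\infty}\ge n$. Comparing with \eqref{ELinf} for some $\bt'\in(\bD,\bt_\infty)$, we see that every $|x-v_i|$ is $0$ or $1$, and that not all of them are $1$.
\end{proof}

So $\spt\mu$ splits into clusters $C_i\to\{v_i\}$, of masses $m_i\to1/N$. When $\al$ is large, $W$ varies on the scale $1/\al$ near the unit sphere. For $i\ne j$ and $z=e_{ij}+o(1)$ with $|z|=1+o(1/\al)$, differentiation gives
\begin{equation}\label{der}
\begin{gathered}
W(z)=\tfrac1\al-\tfrac1\bt+o(1),\qquad\nabla W(z)=o(1),\\
\nabla^2W(z)=(\al-\bt)\big(e_{ij}\otimes e_{ij}+o(1)\big),\qquad|\nabla^lW(z)|\le C_l\al^{l-1}\quad(l\ge1).
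\end{gathered}
\end{equation}
The next lemma shows that the clusters are small on this scale.

\begin{lemma}[Size of the clusters]\label{L:size}
If $x\in C_i$ and $y\in C_j$ with $i\ne j$, then $|x-y|=1+o(1/\al)$. Moreover $\diam C_i\le\delta$, where
\begin{equation}\label{delta}
\delta=2\Big(\frac{2+o(1)}{\al-\bt}\Big)^{1/\ep}\ge2\rho,\qquad\al\delta^\ep\le C,\qquad\frac{\al\delta}\ep\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $F_j(x)=\int_{C_j}|x-y|^{\al-1}d\mu(y)$. By \eqref{EL}, $\nabla W*\mu=0$ on $C_i$. The cluster $C_i$ itself contributes $o(1)$ to this force, since $\bt_\infty>1$. Therefore
\[
\sum_{j\ne i}F_j(x)\big(e_{ij}+o(1)\big)=\frac1N\sum_{j\ne i}e_{ij}+o(1)\qquad(x\in C_i).
\]
The vectors $e_{ij}$, $j\ne i$, form a basis, so $F_j=1/N+o(1)$ on $C_i$. On the convex hull of $C_i$ we have $\nabla\log F_j=(\al-1)(e_{ij}+o(1))$. Hence, for $x,x'\in C_i$ and every $j\neq i$,
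\[
(\al-1)(e_{ij}+o(1))\cdot(x-x')=o(1).
\]
Thus $\diam C_i=o(1/\al)$. It follows that $|x-y|^{\al-1}$ is constant on $C_i\times C_j$ up to a factor $1+o(1)$. As $F_j=m_j+o(1)$, it equals $1+o(1)$. This proves the first claim.

Now let $x,x'\in C_i$ realize $d=\diam C_i$, and expand the identity
\[
\big(\nabla W*\mu(x)-\nabla W*\mu(x')\big)\cdot(x-x')=0 .
\]
By \eqref{frame} and \eqref{der}, the other clusters contribute at least $\frac{\al-\bt}{2N}(1-o(1))d^2$. The attraction within $C_i$ is convex, so it contributes a nonnegative amount. The repulsion within $C_i$ contributes at least $-m_i2^\ep d^\bt$, by the standard inequality
\[
\big||a|^{-\ep}a-|b|^{-\ep}b\big|\le2^\ep|a-b|^{1-\ep}.
\]
This gives $d\le2q^{1/\ep}$ with $q=(2+o(1))/(\al-\bt)$, where we may take the $o(1)$ nonnegative. Here $\al q$ is bounded and $\limsup q<1$. So $\al\delta/\ep\le Cq^{1/\ep-1}/\ep$. This tends to zero if $\ep\to0$. Otherwise $\ep$ has a limit in $(0,1)$ and $q\to0$, so again it tends to zero.
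\end{proof}

\section{Uniqueness and symmetry}

For a compactly supported signed measure $\eta$ of mass zero, set
\begin{equation}\label{norm}
\|\eta\|^2=-\iint|u-u'|^\bt d\eta\,d\eta=c_{n,\bt}\int|\hat\eta(\xi)|^2|\xi|^{-n-\bt}d\xi .
\end{equation}
The second equality follows from $|z|^\bt=c_{n,\bt}\int(1-\cos z\cdot\xi)|\xi|^{-n-\bt}d\xi$, which also shows $c_{n,\bt}\ge c\ep$.

\begin{lemma}[Repulsion controls the other interactions]\label{L:dual}
Let $\eta$ be a signed measure on $\overline B_\delta$ with vanishing mass and first moments, let $\sigma\in\cP(\overline B_\delta)$, and put $\theta=\ep^{-1/2}\delta^{-\bt/2}$. For smooth $\phi$,
\begin{equation}\label{duala}
\Big|\int\phi\,d\eta\Big|\le C\theta\|\eta\|\max_{2\le l\le n+2}\delta^l\sup_{B_{2\delta}}|\nabla^l\phi| .
\end{equation}
For $\lambda\in\{\al,\bt\}$,
\begin{equation}\label{dualb}
\begin{aligned}
\Big|\iint|u-u'|^\lambda d\sigma\,d\eta\Big|&\le C(4\delta)^\lambda\theta\|\eta\|,\\
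\Big|\iint|u-u'|^\lambda d\eta\,d\eta\Big|&\le C(4\delta)^\lambda\theta^2\|\eta\|^2 .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By scaling, assume $\delta=1$. For \eqref{duala}, subtract from $\phi$ its affine Taylor polynomial at $0$, and multiply by a cutoff equal to one on $B_1$ and supported in $B_2$. The result is bounded in $H^{(n+\bt)/2}$ by a constant times the maximum in \eqref{duala}. Now apply Plancherel's identity, the Cauchy--Schwarz inequality and \eqref{norm}.

For \eqref{dualb}, let $\chi$ be a cutoff equal to one on $B_2$ and supported in $B_3$. Decomposing $\chi|z|^\lambda$ into dyadic annuli bounds its Fourier transform by
\[
C4^\lambda\sum_{j\ge0}2^{-j(n+\bt)}(1+2^{-j}|\xi|)^{-n-3}\le C4^\lambda(1+|\xi|)^{-n-\bt}.
\]
Both estimates follow in the same way, using $|\hat\sigma|\le1$.
\end{proof}

Describe the cluster $C_i$ by its mass $m_i$, its barycenter $p_i$, and its shape $\sigma_i$. The shape is the centered probability measure on $\overline B_\delta$ obtained by translating and normalizing $\mu|_{C_i}$.

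By Lemma \ref{L:size}, the Gram matrix of the vectors $p_i-p_0$ is within $o(1/\al)$ of that of the $v_i-v_0$. Apply the rigid motion which minimizes $\sum|p_i-v_i|^2$. Then
\begin{equation}\label{align}
p_i=v_i+o(1/\al),\qquad\sum_i(p_i-v_i)\cdot(b+Av_i)=0
\end{equation}
for all $b\in\R^n$ and all skew matrices $A$. We call a minimizer satisfying \eqref{align} \emph{aligned}.

\begin{proposition}[Aligned minimizers coincide]\label{P:aligned}
Far enough along the sequence, any two aligned minimizers are equal.
\end{proposition}

\begin{proof}
Interpolate the masses, barycenters and shapes of the two minimizers linearly in $s\in[0,1]$, and denote their constant derivatives by dots. Twice the energy of the interpolating measure is
\[
f(s)=\sum_{i,j}m_im_jG_{ij},\qquad G_{ij}=\iint W(p_i-p_j+u-u')\,d\sigma_i(u)d\sigma_j(u').
\]
Let $Z^2=|\dot m|^2+\al|\dot p|^2+\sum_i\|\dot\sigma_i\|^2$. We claim $f''\ge cZ^2$ on $[0,1]$. Since $f(0)=f(1)=\min f$, this will force $Z=0$.

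Each $\dot\sigma_i$ satisfies the hypotheses of Lemma \ref{L:dual}. Put $\zeta=\al^{3/2}\delta^2\theta$. By \eqref{delta},
\[
\zeta^2=\al\delta^\ep\,(\al\delta)^2/\ep\to0 .
\]
Let $i\ne j$. The bounds \eqref{der} hold at $p_i-p_j+u-u'$ for all $u,u'\in B_{2\delta}$. So by \eqref{duala},
\begin{itemize}
\item the integral of $W$ against $\dot\sigma_i\otimes\sigma_j$ is $O(\zeta\|\dot\sigma_i\|)$;
\item the integral of $\nabla W$ against $\dot\sigma_i\otimes\sigma_j$ is $O(\sqrt\al\,\zeta\|\dot\sigma_i\|)$;
\item the integral of $W$ against $\dot\sigma_i\otimes\dot\sigma_j$ is $O(\zeta^2\|\dot\sigma_i\|\|\dot\sigma_j\|)$,
\end{itemize}
where for the last bound we apply \eqref{duala} in each variable. With $\gamma=\frac1\bt-\frac1\al\ge\frac14$, it follows that
\[
G_{ij}=-\gamma+o(1),\quad G_{ij}'=o(Z),\quad G_{ij}''=(\al-\bt)\big(e_{ij}\cdot(\dot p_i-\dot p_j)\big)^2+o(Z^2).
\]
For $i=j$ we use \eqref{dualb}. Since $\delta^\bt\theta\to0$ and $\delta^4\theta^2\to0$,
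\[
G_{ii}=o(1),\qquad G_{ii}'=o(Z),\qquad G_{ii}''=\tfrac2\bt\|\dot\sigma_i\|^2+o(Z^2).
\]
As $\sum\dot m_i=0$, these expansions give
\[
f''=2\gamma|\dot m|^2+\frac{\al-\bt}{N^2}\sum_{i\ne j}\big(e_{ij}\cdot(\dot p_i-\dot p_j)\big)^2+\frac2{\bt N^2}\sum_i\|\dot\sigma_i\|^2+o(Z^2).
\]
It remains to bound the middle sum below by $c|\dot p|^2$. We can write $\dot p_i=b+Av_i$ for a unique vector $b$ and matrix $A$. If the sum vanishes, then $e_{ij}\cdot Ae_{ij}=0$ for all $i,j$, so $A$ is skew. Then \eqref{align} gives $\dot p=0$. The sum is thus positive definite on the fixed subspace determined by \eqref{align}, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unique}]
Proposition \ref{P:aligned} gives uniqueness up to rigid motions. An isometry of $\{v_i\}$ carries an aligned minimizer to an aligned minimizer, so it fixes $\mu$. Hence the clusters are congruent, $m_i=1/N$, and $p_i=\ell v_i$ for some $\ell$.

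The total force on $C_0$ vanishes, and its internal forces cancel. Taking the component along $v_0$ gives
\[
\sum_{j\ne0}\int_{C_0}\int_{C_j}\big(|x-y|^{\al-2}-|x-y|^{\bt-2}\big)\,(x-y)\cdot v_0\,d\mu(y)d\mu(x)=0 .
\]
Here $(x-y)\cdot v_0>0$, and $|x-y|$ is within $2\delta$ of $\ell$. So $|\ell-1|\le2\delta$. Now $\nabla^2W(e_{ij})=(\al-\bt)e_{ij}\otimes e_{ij}$ exactly. The bound on $\nabla^3W$ in \eqref{der}, together with \eqref{delta}, therefore gives
\begin{equation}\label{sharp}
\nabla^2W(z)=(\al-\bt)\big(e_{ij}\otimes e_{ij}+o(\ep)\big)\qquad\text{for }z=e_{ij}+O(\delta).
\end{equation}
Repeating the last paragraph of the proof of Lemma \ref{L:size} with this error yields
\[
\diam C_i\le2\Big(\frac{2+o(\ep)}{\al-\bt}\Big)^{1/\ep}=(2+o(1))\rho\le3\rho .
\]
The force balance above then gives $|\ell-1|\le6\rho$.

These conclusions hold eventually along every sequence tending to a point of $\Gamma$. Let $\al_n(\bt)$ be the supremum of $4$ and of those $\al>4$ for which they fail. It is finite because $(\infty,\bt)\in\Gamma$. It tends to $4$ as $\bt\nearrow2$ because $(4,\infty]\times\{2\}\subset\Gamma$.

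Finally, let $\bt<\bD$ and choose $\mu'\in\cP_1$ with $M_\bt(\mu')>n/N$. Any minimizer satisfies $M_\bt(\mu)\ge M_\bt(\mu')-\bt/\al$. In view of \eqref{diam}, no weak limit as $\al\to\infty$ belongs to $\cP_{\Delta^n}$.
\end{proof}

\section{Resolving the clusters}

Let $n\ge4$ and $e=v_0/|v_0|$. Define
\[
K(u)=\frac1\ep\Big(\frac{|u|^2}2-\frac{|u|^\bt}\bt\Big),\qquad L(u)=\frac{|u|^{-\ep}-1}\ep .
\]
Both extend continuously to $\ep=0$, and
\begin{equation}\label{hessK}
\nabla^2K=-L\Id+(1+\ep L)\frac{u\otimes u}{|u|^2},\qquad\log\frac1{|u|}\le L\le\frac1{|u|}\quad\text{for }|u|\le1 .
\end{equation}
Let $\sigma^*$ be the uniform measure on the sphere $S\subset e^\perp$ of radius $r_\bt=(I_\bt/2)^{1/\ep}$. This radius also extends continuously to $\bt=2$. It lies in $[\frac12,1]$, since $2^{\bt-1}\le I_\bt\le2$. Put
\[
\Phi=K*\sigma^*,\qquad V^*=\Phi+\frac n{2\ep}(e\cdot u)^2 .
\]
Write $u=r\omega+ze$ with $r\ge0$ and $\omega$ a unit vector in $e^\perp$. Then $V^*=F(r,z)$ for some function $F$.

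\begin{lemma}[The model cluster]\label{L:model}
The function $\Phi$ depends continuously on $\bt\in(1,2]$ in $C^2_{\rm loc}(\R^n)$, and $\nabla\Phi=0$ on $S$. On $e^\perp$ it is minimized exactly on $S$, where its second radial derivative is positive. Moreover $F$ is even in $z$, and $F_{zz}\ge n-1$ everywhere.
\end{lemma}

\begin{proof}
The regularity follows from \eqref{hessK}, because $\sigma^*(B_s(u))\le Cs^2$. The choice of $r_\bt$ makes $\iint(|u-u'|^2-|u-u'|^\bt)\,d\sigma^*d\sigma^*$ vanish. By symmetry this gives $\nabla\Phi=0$ on $S$.

Restrict to $e^\perp$, which has dimension $d=n-1\ge3$. There $\Delta L=-(d-2-\ep)|u|^{-2-\ep}$ is negative and locally integrable. So the radial function $L*\sigma^*$ is strictly decreasing in $r$, and
\[
\Delta\Phi=1-(d-\ep)L*\sigma^*
\]
is strictly increasing. The average of $\Delta\Phi$ over the ball of radius $r$ equals $d\,\Phi_r/r$. Hence $\Phi_r/r$ has positive derivative. Since it vanishes at $r_\bt$, the claims on $e^\perp$ follow.

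Finally, $L*\sigma^*$ decreases in $|z|$ as well as in $r$. It is thus at most its value $L(r_\bt)\le(2^\ep-1)/\ep\le1$ at the origin. By \eqref{hessK}, $F_{zz}\ge n/\ep-1\geq n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:shape}]
By symmetry we may take $i=0$. Let $\sigma$ be the image of $N\mu|_{C_0}$ under $x\mapsto(x-p_0)/\rho$. It is a centered probability measure on $\overline B_3$. Since $\rho r_\bt=(I_\bt/(\al-\bt))^{1/\ep}$, our task is to compare $\sigma$ with $\sigma^*$.

\emph{Step 1: the rescaled potential.} Set $V(u)=\frac N{\ep\rho^\bt}(W*\mu)(p_0+\rho u)$. By \eqref{frame} and \eqref{sharp}, the other clusters contribute $\frac1\ep(\Id+n\,e\otimes e)+o(1)$ to $\nabla^2V$ on $B_4$. The attraction within $C_0$ contributes $O(\rho^2/\ep)=o(1)$. Hence
\[
V=K*\sigma+\frac n{2\ep}(e\cdot u)^2+H,\qquad\nabla^2H=o(1)\ \text{ on }B_4 .
\]
By \eqref{EL}, $V$ is minimized on $\spt\sigma$. Integrating $\nabla V=0$ against $\sigma$ gives $\int\nabla H\,d\sigma=0$. After subtracting a constant from $V$, we therefore have $H=o(1)$ in $C^2(B_4)$.

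\emph{Step 2: convergence.} Let $\eta=\sigma-\sigma^*$, so that $V-V^*=K*\eta+H$. Since $V$ is minimized on $\spt\sigma$ and $V^*$ on $S$, we have $\int(V-V^*)\,d\eta\le0$. As $\eta$ has vanishing mass and first moments, this reads
\[
\frac{\|\eta\|^2}{\bt\ep}\le-\int H\,d\eta=o(1).
\]
By \eqref{norm}, $\hat\eta\to0$ in $L^2_{\rm loc}$, so $\eta\to0$ weakly. Thus $V-V^*\to0$ in $C^1(B_4)$. By Lemma \ref{L:model}, the points of $\spt\sigma$ are at distance $o(1)$ from $S$. Together with the weak convergence, this gives Hausdorff convergence of the support.

\emph{Step 3: no concentration at small scales.} We claim that
\begin{equation}\label{hessconv}
\sup_{B_4}|\nabla^2K*\eta|=o(1).
\end{equation}
Fix a small $\tau>0$. Let $\chi_\tau$ be a continuous cutoff with values in $[0,1]$, equal to one on $B_\tau$ and zero outside $B_{2\tau}$. By \eqref{hessK} and $\bt_\infty>1$,
\[
-L\Id\le\nabla^2K\le-cL\Id\qquad\text{on }B_{2\tau}.
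\]
Weak convergence gives $((1-\chi_\tau)\nabla^2K)*\eta=o(1)$ uniformly on $B_4$. Also $(\chi_\tau L)*\sigma^*\le C\tau$. It therefore suffices to show $(\chi_{\tau/4}L)*\sigma\le C\tau+o(1)$ everywhere, with $C$ independent of $\tau$.

First let $u\in\spt\sigma$. Choose a unit vector $w$ tangent to $S$ at the point nearest to $u$. Then $w\perp e$, and $\partial_w^2\Phi(u)=o(1)$ by Lemma \ref{L:model}. The second difference quotients of $V$ at its minimum point $u$ are nonnegative. Those of $K$ are bounded above by $1/\ep$. Fatou's lemma thus gives $(\partial_w^2K*\sigma)(u)\ge-o(1)$, where $\partial_w^2K(0)=-\infty$. Hence $(\partial_w^2K*\eta)(u)\ge-o(1)$. Discarding the part with $1-\chi_\tau$, we obtain
\[
c\,(\chi_\tau L)*\sigma(u)\le(\chi_\tau L)*\sigma^*(u)+o(1)\le C\tau+o(1).
\]
Now let $u$ be arbitrary, and let $\bar u$ be a nearest point of $\spt\sigma$. Then $|\bar u-u'|\le2|u-u'|$ for all $u'\in\spt\sigma$. Since $L(y)\le3L(2y)$ for small $|y|$,
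\[
(\chi_{\tau/4}L)*\sigma(u)\le3\,(\chi_\tau L)*\sigma(\bar u).
\]
This proves \eqref{hessconv}. It also shows $\iint|u-u'|^{-\ep}d\sigma d\sigma<\infty$, so $\dim_H\spt\sigma\ge\ep$.

\emph{Step 4: the graph.} By \eqref{hessconv}, the map $\nabla(V-V^*)$ has Lipschitz constant $o(1)$ on $B_4$. Let $u=r\omega+ze$ and $u'=r'\omega'+z'e$ belong to $\spt\sigma$. Since $\nabla V$ vanishes at both points,
\[
|\nabla V^*(u)-\nabla V^*(u')|=o(|u-u'|),\qquad\nabla V^*(u')=o(1).
\]
As $\nabla V^*=F_r\,\omega+F_z\,e$ and $|\omega-\omega'|\le C|u-u'|$, it follows that
\[
|\nabla F(r,z)-\nabla F(r',z')|=o(|u-u'|).
\]
By Lemma \ref{L:model}, $F$ is uniformly convex on a neighbourhood of $(r_\bt,0)$ of fixed size. Therefore $|r-r'|+|z-z'|=o(|u-u'|)$, and so
\[
|r-r'|+|z-z'|=o(|\omega-\omega'|).
\]
Thus on $\spt\sigma$ the coordinates $r-r_\bt$ and $z$ are functions of $\omega$ whose sup norms and Lipschitz constants tend to zero. McShane's theorem and truncation extend them to the whole unit sphere of $e^\perp$ with the same bounds. The graph of the extension is a Lipschitz sphere of dimension $n-2$ containing $\spt\sigma$. The final assertion of the theorem follows on redefining $\al_n$ as in the proof of Theorem \ref{T:unique}.
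\end{proof}

\end{document}
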